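# The dimension of stable sets on hyperbolic surfaces and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burniol Clotet and Dal'Bo showed that a strong stable set of the geodesic flow on a noncompact hyperbolic surface can contain uncountably many horocycles. We determine how large such sets are. On any hyperbolic surface, a strong stable set is either one horocycle or has Hausdorff dimension between 2 and 5/2. On geometrically finite surfaces we compute the dimension for every vector. More generally, for any ℝ-diagonalizable flow on G/Γ, with G semisimple and Γ any discrete subgroup, we compute the transverse dimension of the centre-stable set of every orbit. It is at most half of the entropy of the flow, and this bound is attained for every diagonal flow on the space of lattices.

## 1. Introduction

The *stable set* of a point x under a flow $a_t$ is
$$W^s(x)=\{y:\operatorname{dist}(a_ty,a_tx)\to0\text{ as }t\to+\infty\}.$$

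### Previous results

Consider the geodesic flow of a hyperbolic surface. Bellis [B] showed that $W^s(x)$ is the stable horocycle when the injectivity radius along the ray is bounded below. It is larger if the ray meets arbitrarily short closed geodesics [B, BDH]. It is also larger if the ray is cusp-recurrent [BD1], and then uncountably many orbits stay in every tubular neighbourhood of the orbit of x.

The best result to date is the dichotomy of Burniol Clotet and Dal'Bo [BD2]. Call x *thin* if the injectivity radius along its ray has infimum 0 and the ray does not diverge through a cusp. Then $W^s(x)$ is an uncountable union of horocycles if x is thin, and a single horocycle otherwise. These results concern surfaces and cardinality. I know of no earlier result on the dimension of these sets, or on their analogues in higher rank.

### Setting

Let G be a connected linear semisimple Lie group and Γ **any** discrete subgroup. Let $a_t=\exp tH$, where $H\ne0$ and ad H is diagonalizable over ℝ. Decompose $\mathfrak g=\mathfrak u^-\oplus\mathfrak z\oplus\mathfrak u^+$ by the sign of the eigenvalues, and write $X=X^-+X^0+X^+$. Put
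$$U^\pm=\exp\mathfrak u^\pm,\qquad Z=\text{the centralizer of }H,\qquad h=\operatorname{tr}(\operatorname{ad}H|_{\mathfrak u^+}).$$
When Γ is a lattice, h is the entropy of Haar measure.

Fix an inner product on $\mathfrak g$ making the eigenspaces orthogonal. The associated right-invariant metric descends to G/Γ. Write $x_t=a_tx$. Let $\Phi^t$ denote conjugation by $a_t$, on G or on $\mathfrak g$. Put $|g|=\|\log g\|$ for g near e or in $U^\pm$.

The *centre-stable set* $W^{cs}(x)\supset W^s(x)$ consists of the points y for which there are $z_n\in Z$ with
$$z_n^{-1}z_{n+1}\to e,\qquad \operatorname{dist}(z_n^{-1}a_ny,\,x_n)\to0 .$$
For surfaces $Z=\{a_t\}$, so these are the vectors asymptotic to x after a time change whose speed tends to 1. The transverse parts of the two sets are
$$E(x)=\{u\in U^+:ux\in W^{cs}(x)\}\ \supset\ E^s(x)=\{u\in U^+:Zux\cap W^s(x)\neq\emptyset\}.$$

The set $W^{cs}(x)$ is $U^-Z$-invariant, because $\operatorname{Ad}z_n^{\pm1}$ grows subexponentially. It lies in $U^-ZU^+x$, because $U^-ZU^+$ is a Φ-invariant neighbourhood of e. Hence, for both Hausdorff and packing dimension,
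$$W^{cs}(x)=U^-Z\,E(x)\,x,\qquad \dim W^{cs}(x)=\dim U^-Z+\dim E(x).\tag{1}$$

On $U^+$ we also use the expansion quasi-metric $D(u,u')=e^{-t}$, where t solves $|\Phi^t(u'u^{-1})|=1$. We write $\dim^D_H$ and $\dim^D_P$ for its Hausdorff and packing dimensions. The whole group $U^+$ has D-dimension h. If ad H has a single positive eigenvalue λ, then D-dimension is λ times ordinary dimension.

A *loop* at y is a nonzero $X\in\mathfrak g$ with $\exp(X)y=y$. Let $\ell(y)$ be the infimum of the norms of the loops at y. Define
$$\underline\theta(x)=\lim_{\varepsilon\to0}\liminf_{T\to\infty}\tfrac1T\operatorname{Leb}\{t\in[0,T]:\ell(x_t)\le\varepsilon\}.$$
Here and below, the overlined quantity is defined with limsup in place of liminf. For lattices, θ is the escape of mass of the orbit.

### New results

Let S be a complete orientable hyperbolic surface and $x\in T^1S$. Let inj(t) be the injectivity radius at time t along the ray, and put
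$$\underline\beta(x)=\lim_{\varepsilon\to0}\liminf_{T\to\infty}\frac1T\int_0^T\mathbf 1_{\{\operatorname{inj}(t)\le\varepsilon\}}\Big(\frac{d}{dt}\log\operatorname{inj}(t)\Big)^{+}dt .$$
This is the proportion of time spent coming out of very thin parts of S.

**Theorem 1 (surfaces).**

(a) For every x, we have $\dim_HW^{cs}(x)=2+\underline\beta(x)$ and $\dim_PW^{cs}(x)=2+\overline\beta(x)\le5/2$.

(b) If x is thin, then $2\le\dim_HW^s(x)\le5/2$.

(c) Suppose that x is thin and that the lengths of the closed geodesics of S are bounded below, as they are when S is geometrically finite. Then
$$\dim_HW^s(x)=2+\underline\beta(x),\qquad \dim_PW^s(x)=2+\tfrac12\overline\theta(x).$$
Moreover, for every δ>0, the points $y\in U^+x\cap W^s(x)$ with $\sup_{t\in\mathbb R}\operatorname{dist}(a_ty,a_tx)<\delta$ form a set of Hausdorff dimension $\underline\beta(x)$.

For the general formula, fix an integer $L\ge2$ and set $m_L(X)=\min_{j=0,\dots,L}\|\Phi^{-j}X\|$. Define
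$$J_{\varepsilon,L}(y)=\sup\frac{\|X_1\wedge\dots\wedge X_k\|}{m_L(X_1)\cdots m_L(X_k)},$$
where the supremum is over $k\ge0$ and loops $X_i$ at y of norm at most ε. This measures the recent volume expansion of the short loops. It is nondecreasing in ε and satisfies $1\le J_{\varepsilon,L}\le e^{CL}$. Put
$$\underline F_L(x)=\lim_{\varepsilon\to0}\liminf_{K\to\infty}\frac1{KL}\sum_{k=1}^K\log J_{\varepsilon,L}(x_{kL}).$$

**Theorem 2 (dimension formula).** For every $x\in G/\Gamma$,
$$\dim_H^DE(x)=\lim_{L\to\infty}\underline F_L(x),\qquad \dim_P^DE(x)=\lim_{L\to\infty}\overline F_L(x).$$

**Theorem 3 (the half law).**

(a) For every $x\in G/\Gamma$, we have $\dim^D_HE(x)\le\frac h2\underline\theta(x)$ and $\dim_P^DE(x)\le\frac h2\overline\theta(x)$.

(b) For every diagonal flow on $SL_N(\mathbb R)/SL_N(\mathbb Z)$, some x satisfies $\dim_H^DE^s(x)=h/2$.

**Theorem 4 (dichotomy and typical dimension).**

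(a) $W^s(x)=U^-x$ if and only if there is ε>0 such that, for all large integers n, every loop at $x_n$ of norm at most ε lies in $\mathfrak u^-$. Otherwise $W^s(x)$ is an uncountable union of $U^-$-orbits.

(b) If G is simple and Γ is a nonuniform lattice, then for almost every x,
$$\dim_HW^s(x)=\dim_PW^s(x)=\dim U^-+\dim Z.$$

So on a noncompact surface of finite area, the typical strong stable set has dimension exactly 2. For the flow $\operatorname{diag}(e^{t/m}I_m,e^{-t/n}I_n)$ on the space of lattices, the horosphere has dimension mn, while the typical stable set has dimension $m^2+mn+n^2-1$. The largest transverse dimension of a stable set for this flow is mn/2.

**Example.** On $\Gamma(2)\backslash\mathbb H$, take the ray ending at $[0;b_1,b_2,\dots]$, where $b_j\to\infty$. Its j-th cusp excursion has depth $\log b_j+O(1)$. Theorem 1(c) gives
$$\dim_HW^s(x)=2+\liminf_j\frac{\log(b_1\cdots b_j)}{2\log(b_1\cdots b_j)+\log b_{j+1}}.$$
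The choice $b_j=j$ gives 5/2, and $b_j=\lceil e^{\tau^j}\rceil$ with τ>1 gives $2+1/(1+\tau)$. Together with the typical value 2, every value in [2,5/2] occurs. The same liminf appears in [FLWW] for continued fractions with prescribed growth.

**Scope and credit.** The formula for $W^{cs}$ holds for all orbits. For $W^s$ it always gives an upper bound, and equality is claimed only in the cases stated above. Section 2 is a version of Anosov–Bowen shadowing, and it generalizes the winding construction of [B, BD1]. The factor 1/2 is familiar from the entropy in the cusp of invariant measures, in rank one [ELMV, EKP] and in the Borel part of the cusp of $SL_N$ [Mo]. The function Ψ in Section 6 is, up to a factor, the functional used by Mor [Mo].

**Conventions.** Let $d=\dim G$, and let λ be the least positive eigenvalue of ad H. Constants C may change from line to line. They do not depend on L. Write $\Gamma_y$ for the stabilizer of y, and $\Gamma_n=\Gamma_{x_n}=\Phi^n\Gamma_0$. The product maps from $U^\pm\times Z\times U^\mp$ to G are open embeddings. We often use the Campbell–Hausdorff estimate
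$$\log(\exp X_1\cdots\exp X_k)=\textstyle\sum X_i+O_{k,A}(\rho^2)\qquad\text{if all }\|X_i\|\le A\rho\text{ and }\rho\text{ is small}.\tag{2}$$
We also use the mass distribution principle [F, Prop. 2.3]. If a probability measure on a set has lower (respectively upper) local dimension at least s everywhere, then the set has Hausdorff (respectively packing) dimension at least s.

## 2. Shadowing

Fix a small constant $\rho_*>0$. A sequence of *jumps* is a sequence $\gamma_n\in\Gamma_n$, $n\ge1$, with $|\gamma_n|\le\rho_*$. Start from $v_0=z_0=u_0=e$. Define $w_n,u_n\in U^+$, $c_n,z_n\in Z$ and $v_n\in U^-$ by
$$\Phi(v_{n-1})\gamma_n=w_n^{-1}c_nv_n,\qquad z_n=z_{n-1}c_n,\qquad u_n=\Phi^{-n}(z_{n-1}w_nz_{n-1}^{-1})\,u_{n-1}.\tag{3}$$
These elements depend only on $\gamma_1,\dots,\gamma_n$, so the jumps may be chosen adaptively.

**Lemma 5.** The recursion is well defined, $|w_n|,|c_n|\le C|\gamma_n|$, and $u_n$ converges to some $u\in U^+$. Put $r_n=z_n^{-1}\Phi^n(uu_n^{-1})z_n$ and $g_n=r_nv_n$. Then
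$$z_n^{-1}a_nux=g_nx_n,\qquad g_n=c_n^{-1}\Phi(g_{n-1})\gamma_n,\qquad |g_n|\le C\sum_me^{-\lambda|n-m|/2}|\gamma_m|.\tag{4}$$
In particular, $u\in E(x)$ if $\gamma_n\to e$. If moreover $z_n\to z$, then $z^{-1}ux\in W^s(x)$.

*Proof.* The decomposition in (3) is smooth near e. For $\gamma_n=e$ it gives $(w_n,c_n,v_n)=(e,e,\Phi v_{n-1})$. Hence
$$|w_n|,|c_n|\le C|\gamma_n|,\qquad |v_n|\le e^{-\lambda}|v_{n-1}|+C|\gamma_n|.$$
Thus $v_n$ stays small and the recursion continues. Induction gives $a_nu_nx=z_nv_nx_n$. Since $\|\operatorname{Ad}z_n\|\le e^{C\rho_*n}$, the increments of $u_n$ decay exponentially, so $u_n$ converges.

From (3),
$$r_{n-1}=\Phi^{-1}(c_nr_nc_n^{-1}w_n).$$
This gives the two identities in (4). The same backward recursion holds with u replaced by $u_M$, and it then starts from $r_M=e$. Backward induction gives $|r_{n-1}|\le e^{-\lambda/2}|r_n|+C|\gamma_n|$. Letting $M\to\infty$ and combining with the bound on $v_n$ proves the estimate. ∎

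## 3. Counting short loops

Put $\Lambda_\rho(y)=\{\gamma\in\Gamma_y:|\gamma|\le\rho\}$. Define the following finite product sets in $\Gamma_y$:
$$\Sigma'_\rho(y)=\Phi\Lambda_\rho(y_{-1})\cdot\Phi^2\Lambda_\rho(y_{-2})\cdots\Phi^L\Lambda_\rho(y_{-L}),\qquad \Sigma_\rho(y)=\Lambda_\rho(y)\,\Sigma'_\rho(y).$$

**Lemma 6.** There is $\eta=\eta(L)\in(0,1)$ such that the following hold for all y and all ρ sufficiently small in terms of L.

(a) $\Sigma_\rho(y)$ is covered by at most $L^CJ_{\rho/\eta,L}(y)$ sets $\Lambda_\rho(y)\xi$ with $\xi\in\Gamma_y$.

(b) For $R\ge1$, the set $\Sigma'_\rho(y)$ contains at least $(CR)^{-d}J_{\eta\rho,L}(y)$ elements whose logarithms are Rρ-separated.

*Proof.* (a) Let $\mathcal K$ be the convex hull of the unit ball and the vectors $\pm X/m_L(X)$, where X runs over the loops at y of norm at most ρ/η. Among these generators choose d with maximal absolute determinant. By Cramer's rule, $\mathcal K$ lies in the symmetric parallelepiped they span. Hence $\operatorname{vol}\mathcal K\le2^dJ_{\rho/\eta,L}(y)$.

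A nontrivial element of $\Phi^j\Lambda_\rho(y_{-j})$, $0\le j\le L$, is $\exp X$ for a loop X with $m_L(X)\le\rho$ and $\|X\|\le e^{CL}\rho\le\rho/\eta$. So $X\in\rho\mathcal K$. By (2), $\log\Sigma_\rho(y)\subset(L+2)\rho\mathcal K$.

Since $\mathcal K$ contains the unit ball, volume comparison covers $(L+2)\rho\mathcal K$ by $(CL)^d\operatorname{vol}\mathcal K$ sets of diameter ρ/2. If the logarithms of $\xi,\xi'\in\Sigma_\rho(y)$ lie in the same set, then $\xi'\xi^{-1}\in\Lambda_\rho(y)$ by (2).

(b) Let $X_1,\dots,X_k$ realize $J_{\eta\rho,L}(y)$, with $m_L(X_i)=\|\Phi^{-j_i}X_i\|$. Discarding a vector with $j_i=0$ does not decrease the ratio. So we may assume $1\le j_1\le\dots\le j_k$. The elements
$$\exp(q_1X_1)\cdots\exp(q_kX_k),\qquad q_i\in\mathbb Z,\quad |q_i|\,m_L(X_i)\le\rho/(2d),$$
lie in $\Sigma'_\rho(y)$, as one sees by grouping factors with equal $j_i$.

Take $\eta\le1/(2d)$. By (2), every point of the parallelepiped
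$$\frac\rho{2d}\sum_i[-1,1]\frac{X_i}{m_L(X_i)}$$
is within ρ of the logarithm of one of these elements. This parallelepiped has k-volume $(\rho/d)^kJ_{\eta\rho,L}(y)$. It is covered by the balls of radius $(R+1)\rho$ about a maximal Rρ-separated family of the logarithms. Comparing k-volumes proves (b). ∎

## 4. Proof of Theorem 2

We show that, for every L, the two dimensions differ from $\underline F_L$ and $\overline F_L$ by at most $C(\log L)/L$.

### Upper bound

Fix L and a small ρ. Let $u\in E(x)$, with associated sequence $z_n$. Write
$$z_n^{-1}\Phi^n(u)=g_n\omega_n,\qquad g_n\to e,\quad\omega_n\in\Gamma_n.$$
Then $\omega_{n+1}\Phi(\omega_n)^{-1}=g_{n+1}^{-1}z_{n+1}^{-1}z_n\Phi(g_n)\to e$. So there is $n_0=k_0L$ such that, for all $n\ge n_0$,
$$|g_n|\le\rho,\qquad \omega_{n+1}\in\Lambda_\rho(x_{n+1})\Phi(\omega_n),\qquad\|\operatorname{Ad}z_n\|\le e^{\rho n}.$$
Fixing $n_0$ and $\omega_{n_0}$ splits E(x) into countably many pieces. Consider one piece.

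If $\omega_n\in\Lambda_\rho(x_n)\xi$, then $\omega_{n+L}\in\Sigma_\rho(x_{n+L})\Phi^L(\xi)$. By Lemma 6(a) and induction, at time $n=KL$ all the $\omega_n$ of the piece lie in at most
$$N_K=\prod_{k_0<k\le K}L^CJ_{\rho/\eta,L}(x_{kL})$$
sets of the form $\Lambda_\rho(x_n)\xi$.

If u and u′ correspond to the same set, then
$$(z_n'^{-1}z_n)\cdot\big(z_n^{-1}\Phi^n(u'u^{-1})z_n\big)=g_n'\omega_n'\omega_n^{-1}g_n^{-1}$$
has size O(ρ). So its $U^+$-factor has size at most 1. Hence $|\Phi^n(u'u^{-1})|\le e^{\rho n}$, which gives $D(u,u')\le e^{-n(1-\rho/\lambda)}$.

The piece is therefore covered, for every large K, by $N_K$ sets of D-diameter at most $e^{-KL(1-\rho/\lambda)}$. Lower box dimension bounds Hausdorff dimension, and upper box dimension bounds packing dimension. Take the countable union of the pieces and then let ρ→0. This gives both upper bounds.

### Lower bound

Let $\rho_k\downarrow0$ with $\rho_{k+1}/\rho_k\to1$. We claim that
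$$\dim_H^DE(x)\ge\liminf_{K}\frac1{KL}\sum_{k\le K}\log J_{\eta\rho_k,L}(x_{kL})-\frac{C\log L}L,\tag{5}$$
and that the same holds for $\dim_P^D$ with limsup.

Take $R=C_1L$ with $C_1$ a large constant, and take $k_0$ large. For $k\ge k_0$, let $\mathcal B_k\subset\Sigma'_{\rho_k}(x_{kL})$ be given by Lemma 6(b). For each $\omega\in\mathcal B_k$ fix a factorization
$$\omega=\Phi(\gamma_{n-1}^{-1})\cdots\Phi^L(\gamma_{n-L}^{-1}),\qquad n=kL,\quad\gamma_j\in\Lambda_{\rho_k}(x_j).$$
A point of $\prod_k\mathcal B_k$ thus specifies jumps, which we take to be trivial before time $(k_0-1)L$. Lemma 5 turns these jumps into a point $u\in E(x)$.

Suppose two choices first differ at k, where they take the values ω and ω′. Put $n=kL$ and $m=n-L-1$. Iterating (4) gives
$$\Phi^{L+1}(g_m)=b\,\omega,\qquad b=c_{m+1}\cdots c_n\,g_n\gamma_n^{-1}.$$
Since $\rho_k$ varies slowly and $k_0$ is large, (4) gives $|g_n|\le C\rho_k$. Hence $|b|\le CL\rho_k$. The two choices have the same $v_m$, $z_m$ and $u_m$, so
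$$z_m^{-1}\Phi^n(u'u^{-1})z_m=\Phi^{L+1}(g_m'g_m^{-1})=b'\omega'\omega^{-1}b^{-1}.$$
By (2) and the choice of R, this element has size at least $\rho_k$. Both $\rho_k^{-1}$ and $\|\operatorname{Ad}z_m^{-1}\|$ are $e^{o(k)}$, uniformly over all choices. Therefore
$$D(u,u')\ge e^{-kL-o(k)}.$$

Push forward the product of the uniform measures on the $\mathcal B_k$. Fix ζ>0. For large K, a ball of radius $e^{-(1+\zeta)KL}$ about a constructed point has mass at most $\prod_{k_0\le k\le K}(\#\mathcal B_k)^{-1}$. The mass distribution principle proves (5) and its packing version.

By monotonicity, the sum in (5) is at least $\sum_{k\le K}\log J_{\eta\rho_K,L}(x_{kL})$. If $\rho_k$ decreases slowly enough, the liminf and limsup of the averages are therefore at least $\underline F_L$ and $\overline F_L$. The condition $\rho_{k+1}/\rho_k\to1$ can be arranged by passing to Cesàro means, which only increases the sequence. This proves Theorem 2. ∎

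If we take $\rho_k=k^{-3/2}$, the jumps are summable, so $z_n$ converges and $u\in E^s(x)$. Thus we have also proved
$$\dim^D_HE^s(x)\ge\liminf_K\frac1{KL}\sum_{k\le K}\log J_{(kL)^{-2},L}(x_{kL})-\frac{C\log L}{L}.\tag{6}$$

## 5. Proof of Theorem 3(a)

Let $\check J$ denote J for the reversed flow. The key point is that short loops cannot produce large expansion in both time directions at once.

**Lemma 7.** If ε is small in terms of L, then for all y,
$$J_{\varepsilon,L}(y)\,\check J_{\varepsilon,L}(y_{-L})\le Ce^{hL}.$$

*Proof.* Let $\mathcal F$ be the set of vectors $X/m_L(X)$, where X is a loop at y with $\|X\|\le\varepsilon$ or $\|\Phi^{-L}X\|\le\varepsilon$. Each $Y\in\mathcal F$ has $\|\Phi^{-j}Y\|=1$ for some $0\le j\le L$. Hence
$$\|Y^-+Y^0\|\le1,\qquad\|\Phi^{-L}(Y^0+Y^+)\|\le1,\tag{7}$$
and the eigenvalues of ad Y are bounded by a constant.

We use the theorem of Zassenhaus and Kazhdan–Margulis [R, Thm. 8.16]. It provides a neighbourhood of e whose intersection with any discrete subgroup lies in a connected nilpotent subgroup. By Lie's theorem, the operators $\operatorname{Ad}\exp X$ for our loops are simultaneously triangular over ℂ. So are their logarithms ad X. The Killing form κ therefore satisfies $|\kappa(Y,Y')|\le C$ for all $Y,Y'\in\mathcal F$.

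We claim that also
$$|\kappa(Y^+,Y'^-)|\le C.\tag{8}$$
Let $\|\Phi^{-j}Y\|=\|\Phi^{-j'}Y'\|=1$. If $j\le j'$, then $\|\Phi^{-j'}Y^+\|\le1$, and (8) follows from the invariance of κ. If $j>j'$, the same argument bounds $\kappa(Y^-,Y'^+)$. Then (8) follows from
$$\kappa(Y,Y')=\kappa(Y^+,Y'^-)+\kappa(Y^0,Y'^0)+\kappa(Y^-,Y'^+).$$

Take a wedge of vectors of $\mathcal F$ realizing $J=J_{\varepsilon,L}(y)$, and expand it using $Y=Y^++(Y^0+Y^-)$. By (7), some wedge of the vectors $Y^+$ has norm at least $2^{-d}J$. Complete these vectors, by an orthonormal basis of their orthogonal complement, to a basis $(A_i)$ of $\mathfrak u^+$. Then $|\det(A_i)|\ge2^{-d}J$. Each $A_i$ is either a unit vector or some $Y^+$ with $Y\in\mathcal F$.

Do the same for $\check J$ at $y_{-L}$ and transport the result by $\Phi^L$. This gives a basis $(A_k')$ of $\mathfrak u^-$ with $|\det(A'_k)|\ge2^{-d}e^{-hL}\check J$. Each $A_k'$ either satisfies $\|\Phi^{-L}A'_k\|=1$ or is some $Y'^-$ with $Y'\in\mathcal F$.

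In all cases $\|\Phi^{-L}A_i\|\le1$ and $\|A_k'\|\le1$. Together with (8), this shows that every $\kappa(A_i,A_k')$ is bounded. Since κ pairs $\mathfrak u^+$ and $\mathfrak u^-$ nondegenerately,
$$|\det(A_i)|\,|\det(A'_k)|\le C\,|\det(\kappa(A_i,A_k'))|\le C.\qquad∎$$

Now fix L and a small ρ. Put $y=x_{kL}$ and $M_k=\#\Lambda_\rho(x_{kL})\ge1$. We count $\Sigma_\rho(y)$ in two ways.

Lemma 6(b) with R=10 provides elements ω whose translates $\Lambda_\rho(y)\omega$ are disjoint, by (2). So
$$\#\Sigma_\rho(y)\ge C^{-1}M_k\,J_{\eta\rho,L}(y).$$
On the other hand, $\Phi^{-L}(\Sigma_\rho(y)^{-1})$ is the set $\Sigma_\rho$ of the reversed flow at $y_{-L}$. So Lemma 6(a) gives
$$\#\Sigma_\rho(y)\le L^CM_{k-1}\,\check J_{\rho/\eta,L}(y_{-L}).$$
Combine the two counts, multiply by $J_{\eta\rho,L}(y)\le J_{\rho/\eta,L}(y)$, and apply Lemma 7. Both factors in that lemma equal 1 when $\ell(y)>\varepsilon':=e^{CL}\rho/\eta$. We obtain
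$$2\log J_{\eta\rho,L}(x_{kL})\le hL\,\mathbf 1_{\{\ell(x_{kL})\le\varepsilon'\}}+C\log L+\log M_{k-1}-\log M_k .$$

Sum over $k\le K$. The last two terms telescope to at most $\log M_0$. If $\ell(x_{kL})\le\varepsilon'$, then $\ell(x_t)\le e^{CL}\varepsilon'$ throughout $[(k-1)L,kL]$. Letting K→∞ and then ρ→0 gives
$$\underline F_L\le\frac h2\,\underline\theta+\frac{C\log L}L,$$
and likewise for the overlined quantities. Theorem 2 finishes the proof. ∎

## 6. Proof of Theorem 3(b)

Let $H=\operatorname{diag}(H_1,\dots,H_N)$ with $H_1\ge\dots\ge H_N$, and let $x_*=\mathbb Z^N$. Put $R_j=R_0+j^3$ with $R_0$ large, and $T_j=\sum_{i<j}R_i$.

**A piecewise linear path.** Define traceless diagonal matrices $p^j$ as follows. Let $p^0=0$, and let $p^{j+1}$ be $p^j+R_jH$ with its entries sorted in increasing order. For a sorted traceless p,
$$N\langle p,H\rangle=\sum_{i<k}(p_i-p_k)(H_i-H_k)\le-c\|p\|$$
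for some c>0. So $\|p^{j+1}\|\le\|p^j\|$ whenever $\|p^j\|\ge CR_j$. By induction, $\|p^j\|=O(R_j)$.

For $t\in[T_j,T_{j+1})$ put $p(t)=p^j+(t-T_j)H$, and define
$$\chi(t)=\sum_{H_i>H_k,\ p_i(t)<p_k(t)}(H_i-H_k),\qquad\Psi(t)=\sum_{i<k}|p_i(t)-p_k(t)|.$$
The function Ψ is continuous and piecewise linear, with $\Psi'=h-2\chi$. Also $\Psi(t)=O(j^3)=o(t)$. Hence χ has time average h/2.

**An orbit following the path.** Put $y^j=e^{p^j}x_*$. We claim that $a_{R_j}y^j=b_{j+1}y^{j+1}$ for elements $b_{j+1}$ of a fixed compact subset of $U^+ZU^-$.

Indeed, $a_{R_j}y^j=\pi y^{j+1}$ for a signed permutation matrix $\pi\in SL_N(\mathbb Z)$. The open dense set $U^+ZU^-$ is the nonvanishing locus of a product f of minors. It is right-invariant under the lower triangular group $B^-$. Let $\mathcal N$ be the upper unitriangular group. Since $\pi\mathcal NB^-$ is open, the polynomial $\nu\mapsto f(\pi\nu)$ is not identically zero on $\mathcal N$.

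Because $p^{j+1}$ is sorted, there are numbers $s_{ik}\in[1,2]$ such that the stabilizer of $y^{j+1}$ contains every $\nu\in\mathcal N$ with entries $\nu_{ik}\in s_{ik}\mathbb Z$ for $i<k$. The polynomial cannot vanish on the whole grid $\nu_{ik}\in s_{ik}\{0,\dots,\deg f\}$. By compactness in $(s_{ik})$, its maximum modulus on this grid is bounded below. Taking $b_{j+1}=\pi\nu$ at a maximum proves the claim.

Now run the recursion (3) with long steps:
$$\Phi^{R_j}(v_j)b_{j+1}=w_{j+1}^{-1}c_{j+1}v_{j+1},\quad z_{j+1}=z_jc_{j+1},\quad u_{j+1}=\Phi^{-T_{j+1}}(z_jw_{j+1}z_j^{-1})u_j .$$
For large $R_0$, induction keeps $\Phi^{R_j}(v_j)b_{j+1}$ in a fixed compact subset of $U^+ZU^-$. So $w_j$, $c_j$ and $v_j$ are bounded, $\|\operatorname{Ad}z_j^{\pm1}\|\le C^j$, and $u_j$ converges to some u.

As in Lemma 5, the elements $r_j=z_j^{-1}\Phi^{T_j}(uu_j^{-1})z_j$ satisfy $\Phi^{R_j}r_j=c_{j+1}r_{j+1}c_{j+1}^{-1}w_{j+1}$, and backward induction shows that this is bounded. For $x=ux_*$ and $t=T_j+s$ with $0\le s<R_j$, we get
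$$x_t=\big(z_j\Phi^s(r_jv_j)z_j^{-1}\big)\,z_je^{p(t)}x_*.\tag{9}$$

**Its short loops.** Call $t=T_j+s$ *good* if $j^2\le s\le R_j-j^2$ and $|p_i(t)-p_k(t)|\ge j^2$ whenever $H_i\neq H_k$. The remaining times in $[T_j,T_{j+1})$ form O(1) intervals of total length $O(j^2)$. Along good times, the bracket in (9) tends to e.

For good t, let $\mathfrak v$ be the span of the matrix units $E_{ik}$ with $H_i>H_k$ and $p_i(t)<p_k(t)$. For every integer matrix $X\in\mathfrak v$, the matrix $\exp(N!\,X)$ is integral. So the loops at $z_je^{p(t)}x_*$ include the nonzero vectors of a lattice in $\operatorname{Ad}(z_j)\mathfrak v$. This lattice has a basis of size $O(C^je^{-j^2})=o(t^{-2})$.

The space $\operatorname{Ad}(z_j)\mathfrak v$ has an orthonormal eigenbasis $(e_i)$ for ad H, whose eigenvalues are positive with sum χ(t). Approximate each $\frac12t^{-2}e_i$ by a lattice vector and use (9). For fixed L, this gives
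$$J_{t^{-2},L}(x_t)\ge(1-o(1))\,e^{L\chi(t)}\qquad\text{along good times}.$$
The function χ has O(1) discontinuities on each $[T_j,T_{j+1})$. So its average along good multiples of L is also h/2. By (6), $\dim_H^DE^s(x)\ge h/2$, and part (a) gives equality. ∎

## 7. Proof of Theorem 4

**(a)** Suppose that the short loops eventually lie in $\mathfrak u^-$, and let $a_ny=g_nx_n$ with $g_n\to e$. Then $g_{n+1}\in\Phi(g_n)U^-$ for large n. Decompose $g_n$ in $U^+ZU^-$. Its $U^+$-factor is expanded at each step, and its Z-factor is constant. Both tend to e, so both are trivial. Thus $y\in U^-x$.

Otherwise there are arbitrarily late and arbitrarily small elements $\gamma\in\Gamma_n\setminus U^-$. Suppose finitely many nontrivial jumps have been made, so that the pair $(z_n,u_n)$ is eventually constant. Adding such a γ as a later jump changes this pair, because $\Phi(v_{n-1})\gamma\notin U^-$. The change tends to 0 with $|\gamma|$.

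Choose such elements successively, tending to e so fast that the changes available after stage i total less than a third of the least distance between the $2^i$ pairs of that stage. Using or omitting each element gives continuum many distinct limits $z^{-1}u\in ZU^+$ with $z^{-1}ux\in W^s(x)$. Each coset $U^-g$ contains at most one point of $ZU^+$, and $\Gamma_0$ is countable. So these points lie on uncountably many $U^-$-orbits. ∎

**Steering.** Let $\mathcal L$ be the set of limits of sequences $\gamma_j\in\Gamma_{n_j}$ with $n_j\to\infty$. Let c(g) denote the Z-factor of $g\in U^+ZU^-$. In (3), $v_n\to e$ during any stretch of trivial jumps. This gives:

> (S) Suppose finitely many jumps have been made, with current value $z_n$. Let $g\in\mathcal L$ with $|g|<\rho_*$. Then one later jump, arbitrarily close to g, moves $z_n$ arbitrarily close to $z_nc(g)$.

**(b)** By Moore's theorem, $a_1$ is ergodic. So for almost every x, the sequence $(x_n)_{n\ge0}$ is dense and $\overline\theta(x)=0$. Theorem 3(a) gives $\dim_P^DE(x)=0$. Since $|u'u^{-1}|\le D(u,u')^\lambda$ at small scales, also $\dim_PE(x)=0$. Now (1) gives the upper bound.

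Since G/Γ is noncompact and of finite volume, there are points $y^j$ with loops $X_j\to0$. We may assume $X_j/\|X_j\|\to Y$. For each $g\in G$, the orbit comes arbitrarily close to $gy^j$ at arbitrarily late times. Taking integer multiples of the loops shows that $\exp(\mathbb R\operatorname{Ad}(g)Y)\subset\mathcal L$.

By simplicity, $\operatorname{Ad}(G)Y$ spans $\mathfrak g$. Choose $Y_1,\dots,Y_p\in\operatorname{Ad}(G)Y$ whose components $Y_i^0$ form a basis of $\mathfrak z$. Then
$$(\sigma_1,\dots,\sigma_p)\mapsto c(\exp\sigma_1Y_1)\cdots c(\exp\sigma_pY_p)$$
is a diffeomorphism from a neighbourhood of 0 onto a neighbourhood of e in Z.

Fix $z\in Z$ near e. By (S), p jumps of size $O(|z_n^{-1}z|)$ make the error $|z_n^{-1}z|$ as small as we wish. Repeating this, we get jumps tending to e with $z_n\to z$. Thus $U^-z^{-1}ux\subset W^s(x)$ for some $u\in U^+$.

Consequently the set $\{(q,u)\in U^-Z\times U^+:qux\in W^s(x)\}$ projects onto a subset of $U^-Z$ with nonempty interior. Projections do not increase dimension, so $\dim_HW^s(x)\ge\dim U^-Z$. ∎

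## 8. Proof of Theorem 1

Identify $T^1S$ with G/Γ, where $G=PSL_2(\mathbb R)$ and $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Use the Hilbert–Schmidt norm. The resulting metric is bi-Lipschitz to the Sasaki metric. Here h=1, and D is the usual distance on $U^+\cong\mathbb R$.

Write
$$X=\begin{pmatrix}\alpha&\mu\\ \nu&-\alpha\end{pmatrix},\qquad \tau^2=\alpha^2+\mu\nu,\qquad\text{so that}\qquad \|\Phi^tX\|^2=2\alpha^2+\mu^2e^{2t}+\nu^2e^{-2t}.$$
Short loops are not elliptic, so they satisfy $0\le2\tau^2\le\|X\|^2$. We have $\exp X=\cosh\tau+\frac{\sinh\tau}\tau X$. This element moves $i\in\mathbb H$ by a distance ϱ with
$$4\sinh^2(\varrho/2)=\Big(\frac{\sinh\tau}{\tau}\Big)^2\big(\|X\|^2+2\tau^2\big).\tag{10}$$

Fix a small $\varepsilon_0$. An *excursion* is a component of $\{t\ge0:\ell(x_t)<\varepsilon_0\}$. By the Margulis lemma, the short loops along an excursion are integer multiples of a single $\Phi^tX$, which also realizes the injectivity radius. So on each excursion $\log\ell(x_t)$ is convex and 1-Lipschitz. By (10), inj(t) is there an increasing function of $\ell(x_t)$ and is comparable to it.

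### Part (a)

Fix L and a small ε. If $\ell(x_t)\le\varepsilon$, then
$$\log J_{\varepsilon,L}(x_t)=\log\ell(x_t)-\min_{0\le j\le L}\log\ell(x_{t-j}).$$
Otherwise $\log J_{\varepsilon,L}(x_t)=0$.

Let $V_\varepsilon(T)$ be the positive variation of $\log\min(\ell(x_t),\varepsilon)$ on [0,T]. Compare three quantities: $V_\varepsilon(T)$, the sum $\sum_{kL\le T}\log J_{\varepsilon,L}(x_{kL})$, and the integral defining β. On each excursion, the sum telescopes along the increasing part. So the contributions of that excursion to the three quantities differ by O(L).

Only excursions reaching $\ell\le C\varepsilon$ contribute. At most $2+T/\log(\varepsilon_0/C\varepsilon)$ of them meet [0,T]. Divide by T, let T→∞, and then let ε→0. This gives
$$\underline F_L=\underline\beta=\lim_{\varepsilon\to0}\liminf_{T}V_\varepsilon(T)/T,\tag{11}$$
and likewise for the overlined quantities. Part (a) now follows from (1) and Theorems 2 and 3(a).

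### Part (b)

Let x be thin. On an unbounded excursion we would have μ=0. Then either $\ell(x_t)$ would have a positive limit, or $X\in\mathfrak u^-$ and the ray would diverge through a cusp. So all excursions are bounded, and a sequence of them has minima tending to 0.

At an interior minimum, the two off-diagonal entries of the loop have equal modulus. Take the unit directions of the loops at the nearest integer times, and pass to a limit Y. Then $\exp(\mathbb RY)\subset\mathcal L$. The entries of Y satisfy $\tau^2\ge0$, and μ and ν are either both zero or both nonzero. Hence $(\alpha,\tau)\ne(0,0)$.

Replacing Y by −Y if necessary, assume $\alpha\le0$. In general $c(g)=a_{-2\log|g_{22}|}$. So $c(\exp\sigma Y)=a_{-f(\sigma)}$, where
$$f(\sigma)=2\log\Big(\cosh\sigma\tau-\alpha\frac{\sinh\sigma\tau}{\tau}\Big).$$
The function f is strictly increasing for $\sigma\ge0$, and f(0)=0.

Fix a small s>0. Suppose that currently $z_n=a_{-s+\zeta}$ with $0<\zeta\le s$. Apply (S) with $g=\exp(f^{-1}(\zeta/2)Y)$ to replace ζ by a number in $(\zeta/4,3\zeta/4)$. Repeating this gives jumps tending to e with $z_n\to a_{-s}$.

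So for every s in an interval there is u with $U^-a_sux\subset W^s(x)$. Projecting as in Section 7 gives $\dim_HW^s(x)\ge2$. The upper bound follows from (a).

### Part (c)

Decrease $\varepsilon_0$ so that all excursions have τ=0. Consider a deep excursion not containing 0. Let n be the integer nearest its minimum, and put $\Delta=-\log\ell(x_n)$. The unit loop direction at time n has $|\mu|\asymp|\nu|$ and $\alpha^2=-\mu\nu$. So all its entries have modulus comparable to 1. Thus $\ell(x_t)\asymp e^{|t-n|-\Delta}$ on the excursion, whose endpoints are $n\pm\Delta+O(1)$.

It follows that $V_\varepsilon(T)$ equals, up to O(1) per contributing excursion, the measure in [0,T] of the right halves of the components of $\{\ell\le\varepsilon\}$. The upper density of a union of disjoint intervals is computed along their right endpoints. So (11) gives $\overline\beta=\overline\theta/2$. All the upper bounds in (c) now follow from (a) and (1).

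**Choice of excursions.** By (11), for every M, the union of the intervals $[n,n+\Delta]$ with $\Delta\ge M$ has lower density at least $\underline\beta$ and upper density at least $\overline\beta$. Let M tend to infinity slowly enough with n. This selects excursions $(n_j,\Delta_j)$ with $\Delta_j\to\infty$ such that
$$\mathcal D=\bigcup_j[n_j,n_j+\Delta_j]$$
satisfies the same two density bounds. Note that
$$n_{j+1}-n_j\ge\Delta_j+\Delta_{j+1}-O(1).\tag{12}$$
Put $\rho_j=\max(1/j,1/\Delta_j)$. Then $\rho_j\to0$, $\sum\rho_j=\infty$ and $\log(1/\rho_j)=o(\Delta_j)$.

**The jumps.** Fix $s\in[-1,1]$ and a large $j_0$. Let $Y_j$ be the unit loop direction at time $n_j$. Use only the jumps
$$\gamma_{n_j}=\exp(\sigma_jY_j),\qquad\sigma_j\in e^{-\Delta_j}\mathbb Z,\quad\rho_j\le|\sigma_j|\le2\rho_j,\quad j\ge j_0.$$
Let v be the lower left entry of $\Phi(v_{n_j-1})$, which is small. Put $q=1+\sigma_j(v\mu-\alpha)$, where α and μ are the entries of $Y_j$. Then (3) gives
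$$c_{n_j}=a_{-2\log q},\qquad w_{n_j}=-\sigma_j\mu/q\in\mathbb R.\tag{13}$$

So the j-th jump moves $z_n$ by an amount comparable to $\rho_j$, in a direction determined by the sign of $\sigma_j$. Always choose the sign that moves $z_n$ towards $a_{-s}$, with a fixed convention in case of equality. Since $\rho_j\to0$ and $\sum\rho_j=\infty$, we get $z_n\to a_{-s}$, and the $z_n$ are uniformly bounded. Thus $a_sux\in W^s(x)$ for **every** choice of the moduli $|\sigma_j|$. At step j the number of choices is comparable to $\rho_je^{\Delta_j}$.

**Mass distribution.** Suppose two choices first differ at step j. By (3), (13) and (12), there are constants $c,c'>0$ with
$$|u-u'|\ge ce^{-n_j}|\sigma_j-\sigma_j'|-Ce^{-n_{j+1}}\ge c'e^{-n_j}|\sigma_j-\sigma'_j|\ge c'e^{-n_j-\Delta_j}.$$
Choose the moduli independently and uniformly. Let $n_j\le T<n_{j+1}$, and consider the ball of radius $c'e^{-T}/2$ about a constructed point. Membership in this ball determines all choices before step j. It leaves at most $Ce^{(n_j+\Delta_j-T)^+}$ choices at step j. So the ball has mass at most
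$$e^{-\operatorname{Leb}(\mathcal D\cap[0,T])+O(1)}\prod_{j_0\le i\le j}\frac C{\rho_i}=e^{-\operatorname{Leb}(\mathcal D\cap[0,T])+o(T)}.$$
Hence, for every $s\in[-1,1]$, the set
$$E_s=\{u\in U^+:a_sux\in W^s(x)\}$$
has Hausdorff dimension at least $\underline\beta$ and packing dimension at least $\overline\beta$.

For s=0 and $j_0$ large, all the $z_n$ and $g_n$ are as close to e as we wish. The constructed orbits then stay δ-close to that of x for $t\ge0$. They also do so for $t\le0$, since $\Phi^t$ then contracts $U^+$. This proves the last assertion of (c).

**Slicing.** Let $A=\{(v,s,u):v\in U^-,\ s\in[-1,1],\ u\in E_s\}\subset\mathbb R^2\times\mathbb R$. The local diffeomorphism $(v,s,u)\mapsto va_sux$ maps A into $W^s(x)$. By projection, $\dim_HA\ge2$.

Almost every vertical section of A has dimension at most $\dim A-2$. For Hausdorff dimension this is Marstrand's slicing inequality [Ma, Thm. 7.7]. For packing dimension, fix $b>\dim_PA$ and cover A by countably many bounded sets, each meeting $O(2^{kb})$ dyadic cubes of side $2^{-k}$. For each such set, the number of these cubes on a vertical line has integral $O(2^{k(b-2)})$ over $\mathbb R^2$. By Borel–Cantelli, almost every section has upper box dimension at most b−2.

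Therefore $\dim_HW^s(x)\ge2+\underline\beta$ and $\dim_PW^s(x)\ge2+\overline\beta=2+\overline\theta/2$. ∎
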